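\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\ep}{\epsilon}
\newcommand{\bb}{\mathrm{b}}

\title{Belief-Propagation for Weighted $\bb$-Matchings:\\
A Short Proof without Computation Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayati, Borgs, Chayes and Zecchina showed that belief propagation (BP) finds
the minimum weight perfect $\bb$-matching of any graph whose linear
programming (LP) relaxation has no fractional optimum. We give a one-page
proof of their theorem. It has the following features.
(1) It works directly with the messages, and uses no computation tree, graph
cover or analysis of odd cycles.
(2) Its only outside ingredient is complementary slackness.
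(3) It gives the original bound on the number of iterations, with a rounding
error corrected. We show that the correction is necessary and that the
corrected bound is asymptotically sharp.
(4) It adapts to arbitrary initial messages, non-perfect $\bb$-matchings and
asynchronous updates.
\end{abstract}

\section{Introduction}

Belief propagation is a message-passing method with roots in coding theory
\cite{Gal63} and probabilistic inference \cite{Pea88}. On a tree it is a form
of dynamic programming, and is exact. On a graph with cycles it may oscillate
or return a wrong answer. Weighted matching is one of the few problems for
which its behavior is understood on all graphs. This paper gives a more direct
explanation of why the min-sum form of BP succeeds there.

\paragraph{Our Results.}
We reprove the main theorem of Bayati, Borgs, Chayes and Zecchina
\cite[Theorem 1]{BBCZ07}. Suppose that the LP relaxation of the perfect
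$\bb$-matching problem on an $n$-vertex graph has no fractional optimum. Take
any optimal dual solution, let $L$ be the largest absolute value of its vertex
variables, and let $\ep$ be its smallest nonzero gap (see
Section~\ref{sec:def}). We show that BP outputs the optimum at every time
\[
t\ \ge\ n\lfloor 2L/\ep\rfloor+n-1 .
\]
The bound printed in \cite{BBCZ07} is $\lceil 2nL/\ep\rceil$, which ours
exceeds by less than $n$. For an arbitrary optimal dual solution the printed
bound is false, and ours is asymptotically best possible for each fixed
$L/\ep>0$. For a strictly complementary dual solution, which always exists,
our proof gives the printed bound, and in fact $\lfloor L/\ep\rfloor$.

\paragraph{Related Works.}
Bayati, Shah and Sharma \cite{BSS08} proved that BP solves bipartite matching
when the optimum is unique, and Huang and Jebara \cite{HuJ07} treated
bipartite $\bb$-matching. Holldack \cite{Hol18} showed that the iteration
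bound of \cite{BSS08} is tight within a factor of four. General graphs were
treated by Sanghavi \cite{San07}, by Sanghavi, Malioutov and Willsky
\cite{SMW11}, and in \cite{BBCZ07}. The journal version \cite{BBCZ11} of the
last paper reduces to bipartite graphs by means of a double cover. Even and
Halabi \cite{EvH13} used covers of large girth to study packing and covering
problems. Park and Shin \cite{PaS14} used a polyhedral estimate to obtain a
general convergence criterion, with a bound in different parameters.

All these convergence proofs interpret BP as optimization on a tree. Closer in
spirit to our approach is Kanoria \cite[Appendix B]{Kan10}, who uses BP to
compute a stable allocation from a given maximum weight $1$-matching. He
argues on the messages themselves, using a partial order and ``critical
paths'' that lead to the messages of a fixed point.

\paragraph{Technical Contribution.}
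The proof consists of two short lemmas.
\begin{enumerate}
\item \emph{One inequality replaces the computation tree.} The usual argument
builds the tree, proves that BP optimizes over it, lifts the optimal matching
to it, and exchanges edges along an alternating path. We instead compare each
message with the dual variable of its recipient. The signed difference is at
most that of one earlier message, minus the gap of the edge
(Lemma~\ref{lem:step}). This is a local form of the alternating path idea of
\cite{BSS08}, and it follows from the definition of the $b$-th smallest number
in a list. It is our main simplification.

\item \emph{One use of the pigeonhole principle handles all cycles.} We need
to know that long alternating walks meet a positive gap
(Lemma~\ref{lem:walk}). This statement is the main technical lemma of
\cite{BBCZ07}, proved there by cases on even cycles and pairs of odd cycles.
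Looking at every second vertex of the walk removes the cases. This is the
parity information that the double cover of \cite{BBCZ11} encodes.
\end{enumerate}
Summing dual gaps along an alternating path comes from \cite{San07,BBCZ07}.
Perturbing the LP optimum slightly along a walk is also a known device; see
\cite{SMW11,PaS14}.

\paragraph{Organization of the Paper.}
Sections~\ref{sec:def} and~\ref{sec:alg} fix the notation and state the
algorithm and the theorem. Section~\ref{sec:analysis} contains the whole
proof. Sections~\ref{sec:nonperfect} and~\ref{sec:async} give the non-perfect
and asynchronous variants, and Appendix~\ref{sec:example} shows that the bound
is asymptotically sharp.

\section{Definitions and Problem Statement}\label{sec:def}

Let $G=(V,E)$ be a simple graph with $n$ vertices, real edge weights $w_{ij}$
and positive integer capacities $b_i$. We write $N(i)$ for the set of
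neighbors of $i$, and $ij$ for the edge $\{i,j\}$. A \emph{perfect
$\bb$-matching} is a set of edges containing exactly $b_i$ edges at each
vertex $i$. We assume that one exists, and seek one of least total weight.

If $b_i=\deg(i)$, all edges at $i$ are forced. As in \cite{BBCZ07}, such
vertices are removed before BP is run. We lower the capacities of their
neighbors accordingly, discard vertices whose capacity reaches zero, and
repeat. Thus we may assume that $1\le b_i<\deg(i)$ for all $i$.

\paragraph{Linear Programming Relaxation.}
The relaxation and its dual are
\begin{equation}\label{eq:lp}
\begin{array}{ll@{\qquad\qquad}ll}
\min & \sum_{ij\in E}w_{ij}x_{ij}
& \max & \sum_{i\in V}b_iy_i-\sum_{ij\in E}\lambda_{ij}\\[3pt]
\text{s.t.} & \sum_{j\in N(i)}x_{ij}=b_i\quad(i\in V),
& \text{s.t.} & w_{ij}+\lambda_{ij}\ge y_i+y_j\quad(ij\in E),\\[3pt]
& 0\le x_{ij}\le1\quad(ij\in E);
& & \lambda_{ij}\ge0\quad(ij\in E).
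\end{array}
\end{equation}
Our standing hypothesis is that the relaxation has \emph{no fractional
solution}, meaning that all its optima are integral. The optima form a convex
set, so there is then exactly one, $x^*$. It is the indicator vector of the
minimum weight perfect $\bb$-matching $M^*$. Define the \emph{sign} of an edge
by $\sigma_{ij}=+1$ if $ij\in M^*$, and $\sigma_{ij}=-1$ otherwise.

\paragraph{Complementary Slackness Conditions.}
Fix any optimal dual solution $(y,\lambda)$. Complementary slackness
\cite{Sch86} gives $w_{ij}+\lambda_{ij}=y_i+y_j$ for $ij\in M^*$, and
$\lambda_{ij}=0$ for $ij\notin M^*$. Together with dual feasibility, this
shows that the \emph{gap} of every edge is nonnegative:
\begin{equation}\label{eq:gap}
g_{ij}:=\sigma_{ij}\,(y_i+y_j-w_{ij})\ \ge\ 0 .
\end{equation}
Let $\ep$ be the smallest positive gap (Section~\ref{sec:tech} shows that
there is one), and let $L=\max_i|y_i|$. These are the parameters of
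\cite{BBCZ07}. Finally, put
\[
K=\lfloor 2L/\ep\rfloor+1,
\]
the least integer with $K\ep>2L$.

\section{Algorithm and Main Result}\label{sec:alg}

\medskip\hrule\smallskip
\noindent{\bf Algorithm Sync-BP} \cite{BBCZ07}.
\smallskip\hrule
\begin{itemize}
\item[(1)] For each ordered pair of neighbors, set $m_{i\to j}(0)=w_{ij}$.
\item[(2)] For $t\ge1$, set $m_{i\to j}(t)=w_{ij}-a$, where $a$ is the
$b_i$-th smallest of the numbers $m_{\ell\to i}(t-1)$,
$\ell\in N(i)\setminus\{j\}$, counted with multiplicity.
\item[(3)] At time $t$, each vertex $i$ selects the $b_i$ edges $ij$ with the
smallest values of $m_{j\to i}(t)$, breaking ties arbitrarily. The output
$M(t)$ is the set of all selected edges.
\end{itemize}
\hrule\medskip

\begin{theorem}\label{thm:main}
If the relaxation \eqref{eq:lp} has no fractional solution, then $M(t)=M^*$
for all $t\ge nK-1$. If in addition every gap is positive, then $M(t)=M^*$ for
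all $t\ge\lfloor L/\ep\rfloor$.
\end{theorem}

The following two notes compare this with the bound $\lceil2nL/\ep\rceil$
printed in \cite{BBCZ07}. Neither is used in the proof.

\medskip\noindent{\bf Note 1.}
The argument in \cite{BBCZ07} counts $t/n$ disjoint pieces of length $2n$ in a
path of length $2t$, where there are only $\lfloor t/n\rfloor$. With the floor
restored it requires $t\ge nK$, which Theorem~\ref{thm:main} covers. The floor
cannot be ignored. Take the cycle $1,2,\dots,6$ with all $b_i=1$, with
$w_{12}=1$ and $w_{61}=101$, and with all other weights zero. The unique LP
optimum is $M^*=\{12,34,56\}$, and $y=(1,0,0,0,0,0)$, $\lambda=0$ is dual
optimal. Here $L=1$ and $\ep=100$, so $\lceil2nL/\ep\rceil=1$. But
$m_{2\to3}(1)=-1<0=m_{4\to3}(1)$, so $M(1)$ contains the wrong edge $23$.
Appendix~\ref{sec:example} gives examples for every positive value of $L/\ep$.

\medskip\noindent{\bf Note 2.}
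The printed bound is true for a suitable dual solution. By the Goldman--Tucker
theorem \cite{GoT56}, an LP with an optimum has an optimal primal--dual pair
in which, for each inequality constraint, exactly one of the slack and the
multiplier is positive. As $x^*$ is unique, such a pair has $\lambda_{ij}>0$
on $M^*$ and $w_{ij}>y_i+y_j$ off $M^*$. All its gaps are therefore positive,
and Theorem~\ref{thm:main} gives the bound
$\lfloor L/\ep\rfloor\le\lceil2nL/\ep\rceil$. For $1$-matchings, a similar
bound with no explicit factor $n$ appears in \cite{San07}.

\section{Analysis of the Synchronous BP}\label{sec:analysis}

A walk in $G$ is \emph{alternating} if consecutive edges have opposite signs.
It may repeat vertices and edges. For a walk $P$, let $g(P)$ be the sum of the
gaps of its edges, counted with multiplicity. We bound each message in terms
of $g(P)$ for some alternating walk $P$, and then show that $g(P)$ grows with
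the length of $P$.

\subsection{Tracing a Message Backwards}

Define the \emph{error} of a message by
\[
d_{i\to j}(t)=\sigma_{ij}\big(m_{i\to j}(t)-y_j\big).
\]
A negative error means that the message lies on the correct side of $y_j$:
below it for an edge of $M^*$, and above it otherwise. By \eqref{eq:gap},
\begin{equation}\label{eq:error}
m_{i\to j}(t)=w_{ij}-a\qquad\Longrightarrow\qquad
d_{i\to j}(t)=\sigma_{ij}(y_i-a)-g_{ij}.
\end{equation}

\begin{lemma}\label{lem:step}
For every message $m_{i\to j}(t)$ with $t\ge1$, there is an $\ell\in N(i)$
with $\sigma_{\ell i}=-\sigma_{ij}$ and
\[
d_{i\to j}(t)\le d_{\ell\to i}(t-1)-g_{ij}.
\]
\end{lemma}

\begin{proof}
Let $a$ be the $b_i$-th smallest of the messages $m_{\ell\to i}(t-1)$,
$\ell\ne j$.

If $ij\in M^*$, then only $b_i-1$ of these messages arrive along $M^*$, while
at least $b_i$ of them are $\le a$. So $m_{\ell\to i}(t-1)\le a$ for some
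$\ell i\notin M^*$.

If $ij\notin M^*$, then $b_i$ of these messages arrive along $M^*$, while at
most $b_i-1$ of them are $<a$. So $m_{\ell\to i}(t-1)\ge a$ for some
$\ell i\in M^*$.

In both cases $\sigma_{ij}(y_i-a)\le d_{\ell\to i}(t-1)$, and
\eqref{eq:error} gives the result.
\end{proof}

Taking $a=0$ in \eqref{eq:error} shows that $d_{i\to j}(0)\le L-g_{ij}$.
Applying the lemma $t$ times therefore gives the following.

\begin{corollary}\label{cor:trace}
For every message $m_{i\to j}(t)$, there is an alternating walk $P$ with $t+1$
edges, whose last step is $i\to j$, such that $d_{i\to j}(t)\le L-g(P)$.
\end{corollary}

\subsection{Main Technical Lemma}\label{sec:tech}

\begin{lemma}\label{lem:walk}
Every alternating walk with $2n$ edges contains an edge with positive gap.
\end{lemma}

\begin{proof}
Let the walk be $i_0,i_1,\dots,i_{2n}$. Two of the $n+1$ vertices
$i_0,i_2,\dots,i_{2n}$ coincide. Between them lies a closed alternating walk
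$C$ of even length, so its last and first edges also have opposite signs. Let
$\mu_e$ be the number of times that $C$ uses the edge $e$, and put
\begin{equation}\label{eq:perturb}
x_e=x^*_e-\theta\,\sigma_e\mu_e .
\end{equation}
For small $\theta>0$ we have $0\le x_e\le1$, since ones can only decrease and
zeros can only increase. Each passage of $C$ through a vertex uses one edge of
each sign, so $\sum_{j\in N(i)}x_{ij}=b_i$ for all $i$. Thus $x$ is feasible,
and $x\ne x^*$. If all gaps on $C$ were zero, then
\[
\sum_{ij\in E}w_{ij}(x_{ij}-x^*_{ij})
=\sum_{ij\in E}(y_i+y_j)(x_{ij}-x^*_{ij})
=\sum_{i\in V}y_i\,(b_i-b_i)=0,
\]
contradicting the uniqueness of $x^*$.
\end{proof}

Every vertex meets edges of both signs, so alternating walks of every length
exist. Hence some gap is positive, and $\ep$ is well defined.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a vertex $i$ and edges $ji\in M^*$ and $ki\notin M^*$. It suffices to show
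that $m_{j\to i}(t)<m_{k\to i}(t)$. Corollary~\ref{cor:trace} gives a walk for
each of these two messages. The walks end at $i$ with edges of opposite signs.
So the first, followed by the reverse of the second, is an alternating walk
$W$ with $2(t+1)$ edges, and
\[
m_{j\to i}(t)-m_{k\to i}(t)=d_{j\to i}(t)+d_{k\to i}(t)\le 2L-g(W).
\]
If $t+1\ge nK$, then $W$ contains $K$ consecutive blocks of $2n$ edges, and
Lemma~\ref{lem:walk} gives $g(W)\ge K\ep>2L$. If every gap is positive and
$t\ge\lfloor L/\ep\rfloor$, then $g(W)\ge2(t+1)\ep>2L$. In either case the
difference is negative. \qed

\subsection{Independence from Initial Conditions}

Lemma~\ref{lem:step} does not depend on the initialization. With arbitrary
initial messages, all errors at time $0$ are at most
$L_0=L+\max|m_{i\to j}(0)|$. For $t\ge1$, Corollary~\ref{cor:trace} then holds
with $L_0$ in place of $L$ and with $t$ edges in place of $t+1$. The same
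proof gives $M(t)=M^*$ for all $t\ge n(\lfloor2L_0/\ep\rfloor+1)$.

\section{Extension to Possibly Non-Perfect $\bb$-Matchings}
\label{sec:nonperfect}

Now allow at most $b_i$ edges at each vertex $i$, and remove no vertices. The
degree constraints in \eqref{eq:lp} become $\sum_jx_{ij}\le b_i$, and the dual
gains the constraints $y_i\le0$. We keep the notation $M^*,\sigma,g,d,L,\ep$,
and read $L/\ep$ as $0$ if no gap is positive. Complementary slackness still
gives \eqref{eq:gap}. It also gives $y_i=0$ whenever $i$ is
\emph{unsaturated}, that is, meets fewer than $b_i$ edges of $M^*$.

In step (2), $a$ is now the minimum of $0$ and the $b_i$-th smallest message,
with $a=0$ if there are too few messages. In step (3), a vertex selects those
of its $b_i$ smallest incoming messages that are negative.\footnote{The rule
printed in \cite{BBCZ07} selects all negative messages. The limit of $b_i$ is
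needed already on a path with two edges of different negative weights and all
$b_i=1$.}

\begin{theorem}
If this relaxation has no fractional solution, then the modified algorithm
outputs $M^*$ for all $t\ge2n(\lfloor L/\ep\rfloor+1)-1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:walk} remains valid, because its perturbation changes no
degree. Call an end $u$ of a nonempty alternating walk \emph{free} if the edge
at that end lies in $M^*$, or if $u$ is unsaturated. If both ends $u,v$ of
such a walk $W$ are free, then the perturbation \eqref{eq:perturb} along $W$
is feasible for small $\theta>0$. By \eqref{eq:gap} it changes the cost by
$\theta\,(g(W)-y_u-y_v)$: the dual variables cancel at interior vertices, and
vanish at a free end whose edge is not in $M^*$. Uniqueness of $x^*$ gives
\begin{equation}\label{eq:free}
y_u+y_v-g(W)<0 .
\end{equation}

The proof of Lemma~\ref{lem:step} applies except in two cases: $ij\in M^*$ and
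$a=0$, or $ij\notin M^*$ and $i$ is unsaturated. In both cases
\eqref{eq:error} gives $d_{i\to j}(t)\le y_i-g_{ij}$, and we stop tracing. So
each message either satisfies Corollary~\ref{cor:trace}, or has error at most
$y_u-g(P)$ for an alternating walk $P$ that starts at a free end $u$ and ends
with the step carrying the message.

Fix $i$. For $ji\in M^*$ and $ki\notin M^*$, it suffices to show that the
following quantities are negative at time $t$, the third only when $i$ is
unsaturated:
\[
m_{j\to i}-m_{k\to i}=d_{j\to i}+d_{k\to i},\qquad
m_{j\to i}=d_{j\to i}+y_i,\qquad
-m_{k\to i}=d_{k\to i}+y_i .
\]
For the first, join the two traced walks at $i$. For the other two, take the
single traced walk, whose end $i$ is free. Each quantity is then at most
$c+c'-g(W)$ for an alternating walk $W$, where $c,c'$ are the contributions of
its ends. An end either is free and contributes $y_u\le0$, or was traced back
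to time $0$ and contributes $L$. If both ends are of the first kind, apply
\eqref{eq:free}. If $r\in\{1,2\}$ ends are of the second kind, then $W$ has at
least $r(t+1)$ edges, and Lemma~\ref{lem:walk} gives
$g(W)\ge r(\lfloor L/\ep\rfloor+1)\ep>rL$.
\end{proof}

\section{Analysis of the Asynchronous BP}\label{sec:async}

Return to perfect $\bb$-matchings. Suppose that at each time only some
messages are updated by step (2), while the others keep their values. We
measure progress in complete sweeps, rather than by the update counts used in
\cite{BBCZ07}. Put $t_0=0$, and let $t_r$ be the first time by which every
message has been updated after time $t_{r-1}$.

\begin{theorem}
If the relaxation \eqref{eq:lp} has no fractional solution, then the
asynchronous algorithm outputs $M^*$ for all $t\ge t_{nK-1}$.
\end{theorem}

\begin{proof}
We show by induction on $t$ that, if $t_r\le t<t_{r+1}$, then
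Corollary~\ref{cor:trace} holds with a walk of at least $r+1$ edges. If the
message has never been updated, then $r=0$ and its own edge serves as the
walk. Otherwise apply Lemma~\ref{lem:step} at the time $\tau\le t$ of its last
update, and extend the walk for the resulting message at time $\tau-1$. For
$r\ge1$ we have $\tau-1\ge t_{r-1}$, so that walk has at least $r$ edges. The
argument of Section~\ref{sec:proof} now applies, with a walk $W$ of at least
$2nK$ edges.
\end{proof}

\appendix
\section{Counterexample to a Smaller Bound}\label{sec:example}

\begin{claim}
For all $L,\ep>0$ and every even $n\ge10$, there is a perfect $1$-matching
instance on $n$ vertices with no fractional solution, and an optimal dual
solution with parameters $L$ and $\ep$, for which Sync-BP has $M(t)\ne M^*$ at
time $t=(n-2)K-3$. If $2L/\ep$ is an integer, this requires one tie to be
broken unfavorably.
\end{claim}

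For fixed $L/\ep$ and $n\to\infty$, this time is asymptotic to the bound
$nK-1$ of Theorem~\ref{thm:main}. Since $K>2L/\ep$, it exceeds
$\lceil2nL/\ep\rceil$ for all large $n$.

\begin{proof}
\emph{The instance.} Take a path $v_0,\dots,v_s$ of odd length $s=n-5$, and
attach triangles $v_0pq$ and $v_sp'q'$. Let $y$ equal $L$ at $v_0$ and $v_3$,
$-L$ at $v_1$ and $v_4$, and $0$ elsewhere. Put $w_{pq}=-\ep$, and
$w_{ij}=y_i+y_j$ on all other edges. Every feasible $x$ has cost
$-\ep x_{pq}$, and $x_{pq}=1$ forces $x$ to be the indicator of
\[
M^*=\{pq,\ v_0v_1,\ v_2v_3,\ \dots,\ v_{s-1}v_s,\ p'q'\}.
\]
With $\lambda_{pq}=\ep$ and all other $\lambda_{ij}=0$, the vector $y$ is dual
optimal. The only positive gap is $g_{pq}=\ep$.

\emph{The recursion.} Put $h=n-2$. The closed alternating walk
\[
v_0,\dots,v_s,\ p',\ q',\ v_s,\dots,v_0,\ p,\ q,\ v_0
\]
has $2h$ steps. Repeat it periodically and number its steps $0,1,2,\dots$. Let
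$D(r,t)$ be the error at time $t$ of the message along step $r$. The gap $g_r$
of step $r$ is $\ep$ if $r\equiv-2\pmod{2h}$, and is $0$ otherwise. Exchanging
$p$ with $q$, or $p'$ with $q'$, preserves the weights and hence the messages.
So \eqref{eq:error} gives, for $r,t\ge1$,
\[
D(r,t)=
\begin{cases}
\min\{D(r-1,t-1),\,-D(r+2,t-1)\} & \text{if } r\equiv-3\pmod h,\\
D(r-1,t-1)-g_r & \text{otherwise.}
\end{cases}
\]
The first case is that of a step from $v_0$ or $v_s$ into its triangle.

Let $c\in\{0,1\}$. Initially $D(c,0)=L$ and $D(c+3,0)=-L$. By the recursion,
$D(c+t,t)\le L$ and $D(c+3+t,t)\le-L$ for all $t$. Therefore, whenever
$D(c+t,t)$ is given by the minimum, the first argument attains it. It follows
that
\[
D(c+t,t)=L-(g_{c+1}+\dots+g_{c+t})
=L-\ep\Big\lfloor\frac{c+t+2}{2h}\Big\rfloor .
\]

\emph{The wrong choice.} Let $t=hK-3$. Steps $t$ and $t+1$ are $v_0\to p$ and
$p\to q$ if $K$ is even, and $v_s\to p'$ and $p'\to q'$ if $K$ is odd. Write
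them as $v\to\alpha$ and $\alpha\to\beta$. By symmetry
$d_{v\to\beta}(t)=D(t,t)$, so
\begin{align*}
m_{\alpha\to\beta}(t)-m_{v\to\beta}(t)
&=D(t+1,t)+D(t,t)\\
&=2L-\ep\Big(\Big\lfloor\frac K2\Big\rfloor
+\Big\lfloor\frac{K-1}2\Big\rfloor\Big)
=2L-\ep\lfloor2L/\ep\rfloor .
\end{align*}
If $2L/\ep$ is not an integer, this is positive, and $\beta$ selects the edge
$v\beta\notin M^*$. Otherwise it is zero, and $\beta$ may select that edge.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCZ07}
M.~Bayati, C.~Borgs, J.~Chayes and R.~Zecchina,
Belief-propagation for weighted b-matchings on arbitrary graphs and its
relation to linear programs with integer solutions,
arXiv:0709.1190. We refer to the 2007 preprint.

\bibitem{BBCZ11}
M.~Bayati, C.~Borgs, J.~Chayes and R.~Zecchina,
journal version of \cite{BBCZ07},
\emph{SIAM J. Discrete Math.} 25 (2011), 989--1011.

\bibitem{BSS08}
M.~Bayati, D.~Shah and M.~Sharma,
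Max-product for maximum weight matching: convergence, correctness, and LP
duality, \emph{IEEE Trans. Inform. Theory} 54 (2008), 1241--1251.

\bibitem{EvH13}
G.~Even and N.~Halabi,
Analysis of the min-sum algorithm for packing and covering problems via linear
programming, arXiv:1302.3518.

\bibitem{Gal63}
R.~G.~Gallager, \emph{Low-Density Parity-Check Codes}, MIT Press, 1963.

\bibitem{GoT56}
A.~J.~Goldman and A.~W.~Tucker, Theory of linear programming, in
\emph{Linear Inequalities and Related Systems}, Princeton University Press,
1956, 53--97.

\bibitem{Hol18}
M.~Holldack, Max-product for maximum weight matching -- revisited,
arXiv:1805.06282.

\bibitem{HuJ07}
B.~Huang and T.~Jebara,
Loopy belief propagation for bipartite maximum weight b-matching,
\emph{AISTATS}, 2007.

\bibitem{Kan10}
Y.~Kanoria, An FPTAS for bargaining networks with unequal bargaining powers,
arXiv:1008.0212.

\bibitem{PaS14}
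S.~Park and J.~Shin,
Convergence and correctness of max-product belief propagation for linear
programming, arXiv:1412.4972.

\bibitem{Pea88}
J.~Pearl, \emph{Probabilistic Reasoning in Intelligent Systems},
Morgan Kaufmann, 1988.

\bibitem{San07}
S.~Sanghavi,
Equivalence of LP relaxation and max-product for weighted matching in general
graphs, arXiv:0705.0760.

\bibitem{SMW11}
S.~Sanghavi, D.~Malioutov and A.~Willsky,
Belief propagation and LP relaxation for weighted matching in general graphs,
\emph{IEEE Trans. Inform. Theory} 57 (2011), no.~4. Conference version in
\emph{NIPS}, 2007.

\bibitem{Sch86}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\end{thebibliography}

\end{document}
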